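\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}{\backslash}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\diag}{\operatorname{diag}}
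\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\begin{document}

\title{Ginzburg's Conjecture on Eulerian Integrals at All Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg conjectured, and Loh proved, a formula for the unramified local factors of an Eulerian integral attached to a cuspidal representation of $\GL_{2r}$ and a Speh representation $\Delta(\tau,r)$. We prove that the formula holds, for suitable $K$-finite data, at every place, ramified or archimedean. We also show that the normalised local integrals generate exactly the product of the tensor product and exterior square $L$-factors. Consequently a single global integral represents the complete $L$-functions. The same results hold for the three-variable integral with two degenerate Eisenstein series.
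\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Ginzburg's dimension equation \cite{G} is a numerical guide to finding Eulerian global integrals. One of the integrals that it produced pairs a cusp form on $\GL_{2r}$ with a Speh representation and a degenerate Eisenstein series in two variables. Ginzburg conjectured a formula for its unramified local factors \cite[Conjecture 3]{G} and proved it for $r=2$. Loh \cite{L} proved it for all $r$, together with a three-variable analogue whose case $r=2$ goes back to Pollack and Shah \cite{PS}. Unramified computations have since been made for an analogue in odd rank \cite{O} and for other integrals involving Speh representations \cite{LP}.

An unramified computation determines a global integral only up to finitely many unknown local factors, which could have zeros and poles of their own. In this paper, we determine these factors for both integrals of \cite{L}. There is no condition on the ramification, the archimedean components or the central characters.

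\subsection{Notation and preliminaries}
Let $r\ge2$ and $n=2r$. Let $F$ be a local field of characteristic zero and $\psi$ a nontrivial additive character, taken to be the standard one if $F$ is archimedean. Write $G_m=\GL_m(F)$, with centre $Z$, upper unipotent subgroup $N_m$ and standard maximal compact subgroup $K$. Put $G=G_n$, $N=N_n$ and $\nu=|\det|$. Characters of $F^\times$ are regarded as characters of $G_m$ through the determinant. We write $M_{a,b}$ for $a\times b$ matrices, $M_a=M_{a,a}$, $(UT)_r\subset M_r$ for the upper triangular matrices, $E_{i,j}$ for the elementary matrices and $e_i$ for the standard row vectors. A Schwartz function is \emph{standard} if it is a polynomial times the self-dual Gaussian. For non-archimedean $F$, all Schwartz functions are standard.

For $X\in M_r$ and $h\in G_r$, set
\[
u(X)=\begin{pmatrix}I_r&X\\&I_r\end{pmatrix},\qquad h^\Delta=\begin{pmatrix}h&\\&h\end{pmatrix},\qquad \iota=\begin{pmatrix}&I_r\\I_r&\end{pmatrix},\qquad \eta=(0\ \ I_r),
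\]
and $U=u(M_r)$. Let $w_0$ be the matrix of the permutation $2i-1\mapsto i$, $2i\mapsto r+i$. On $N$ we have the characters $\psi^{\odd}(v)=\psi(\sum v_{2i-1,2i})$, $\psi^{\even}(v)=\psi(\sum v_{2i,2i+1})$ and $\psi_N=\psi^{\odd}\psi^{\even}$.

Let $\pi$ be an irreducible generic representation of $G$, with central character $\omega_\pi$. We identify it with its $\psi_N$-Whittaker model. There are two cases.
\begin{enumerate}
\item[(a)] Let $\tau$ be an irreducible unitary generic representation of $G_2$, with central character $\omega$, and let $\theta$ lie in the Speh representation $\Delta(\tau,r)$. Put $W_\theta(g)=\Lambda(g\theta)$, where $\Lambda\ne0$ is the $(N,(\psi^{\odd})^{-1})$-equivariant functional, which is unique up to a scalar.
\item[(b)] Let $\chi_1,\chi_2$ be unitary characters, $\omega=\chi_1\chi_2$, and let $\theta$ lie in the representation $\chi_1\nu^z\times\chi_2\nu^{-z}$ obtained by normalised induction from $P_{r,r}$. Put $W_\theta(g)=\int_{(UT)_r}\theta(\iota u(X)w_0g)\psi(\tr X)\,dX$.
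\end{enumerate}
Set $s'=s+\frac{r-1}2$. Let $I(s,w)$ be the space of smooth functions $f$ on $G$ such that
\[
f\left(\begin{pmatrix}g_1&*&*\\&g_2&*\\&&t\end{pmatrix}g\right)=\nu(g_1)^{s'}\nu(g_2)^{w-s'}|t|^{-s'-(r-1)w}\,\omega(t\det g_2)^{-1}\omega_\pi(t)^{-1}f(g)
\]
for $g_1\in G_r$, $g_2\in G_{r-1}$ and $t\in F^\times$. Let $U_{w_0}=\{I+\sum_{i<j}x_{ij}E_{2i,2j-1}\}$. For $W\in\pi$, the local integral is
\[
\calZ(W,\theta,f)=\int_{ZN\sm G}W(g)W_\theta(g)f_W(g)\,dg,\qquad f_W(g)=\int_{U_{w_0}}f(w_0vg)\psi^{\even}(v)\,dv.
\]
It converges absolutely, as a multiple integral, when the real parts of $s$, $w$, $2s-w$, and in case (b) of $z$ and $s-z$, are large. Indeed, the inner integrals are then bounded by convergent intertwining integrals, and $W$ is bounded by a gauge. Up to fixed shifts, the simple roots occur on the torus with exponents $iw$ $(i\ge1)$ and $s-z+iw$ $(i\ge0)$, where $z=0$ in case (a).

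All $L$-factors are those of the Langlands parameters. Put
\[
d_1=L(\omega_\pi,rw)\,L(\omega\omega_\pi,2s+(r-1)w)\prod_{j=1}^{r-1}L(\omega,2s-w+j),\qquad d_2=\prod_{j=1}^rL(\chi_1\chi_2^{-1},2z+j),
\]
and
\begin{align*}
\calL&=L(\pi\times\tau,s)\,L(\pi,\wedge^2,w),& d&=d_1&&\text{in case (a)},\\
\calL&=L(\pi\otimes\chi_1,s+z)\,L(\pi\otimes\chi_2,s-z)\,L(\pi,\wedge^2,w),& d&=d_1d_2&&\text{in case (b)}.
\end{align*}
The variables $(s,s_1,s_2)$ of \cite{L} are our $(\frac zr+\frac12,\frac{s'}r,w)$. Ginzburg's conjecture is case (a) of the following.

\begin{thm}[{Loh \cite[Theorem 3.1]{L}}]\label{thm:Loh}
Suppose that $F$ is non-archimedean, that $\psi$ and all the representations are unramified, and that $\omega_\pi,\omega,\chi_1,\chi_2$ are trivial. Then $\calZ(W,\theta,f)=\calL/d$ for the normalised spherical data.
\end{thm}

Let $R$ be the ring $\CC[q^{\pm s},q^{\pm w}]$ if $F$ has residue field of order $q$, and $\CC[s,w]$ if $F$ is archimedean. In case (b) we adjoin $q^{\pm z}$ or $z$. A section is \emph{polynomial} if its restriction to $K$ is an $R$-linear combination of fixed $K$-finite functions.

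For $\Phi\in\calS(M_{c,m})$, $\phi\in\calS(F^c)$, quasi-characters $\kappa,\zeta$, and $x\in M_{c,m}$ of rank $c$, define
\[
\calG(x;\Phi,\kappa)=\int_{G_c}\Phi(hx)\kappa(h)\,dh,\qquad
\calG(x;\Phi,\kappa;\phi,\zeta)=\int_{G_c}\int_{F^\times}\Phi(hx)\kappa(h)\phi(te_ch^{-1})\zeta(t)\,d^\times t\,dh.
\]
The \emph{Godement sections} of our two induced representations are
\begin{align*}
f_{\Phi,\phi}(g)&=\nu(g)^{s'}\,\calG(\eta g;\Phi,\omega\nu^{2s'-w};\phi,\omega_\pi\nu^{rw}),\\
\theta_{\Phi'}(g)&=(\chi_1\nu^{z+r/2})(g)\,\calG(\eta g;\Phi',\chi_1\chi_2^{-1}\nu^{2z+r}).
\end{align*}
For standard Schwartz functions, $f_{\Phi,\phi}/d_1$ and $\theta_{\Phi'}/d_2$ are polynomial sections (Lemma \ref{lem:Tate}). We call the data $(W,\theta,f_{\Phi,\phi})$ \emph{standard} if $W$ is $K$-finite, $\Phi$ and $\phi$ are standard, and $\theta$ is $K$-finite in case (a) or equals $\theta_{\Phi'}$ with $\Phi'$ standard in case (b).

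\subsection{Main result and organisation of paper}
Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $F$ be any local field of characteristic zero, $r\ge2$, and $\pi$ any irreducible generic representation of $\GL_{2r}(F)$. In both cases \textup{(a)} and \textup{(b)}, the following hold.
\begin{enumerate}
\item[(i)] The integrals $\calZ(W,\theta,f_{\Phi,\phi})$ with standard data generate the $R$-module $R\cdot\calL$.
\item[(ii)] There are a $K$-finite $W$, a polynomial section $f$, and $\theta$ a $K$-finite vector in case \textup{(a)} or a polynomial section in case \textup{(b)}, such that
\[
\calZ(W,\theta,f)=\calL/d.
\]
\item[(iii)] If $F$ is archimedean and all the representations are induced from powers of $\nu$, then the identity in \textup{(ii)} holds for the spherical data, up to a nonzero constant.
\end{enumerate}
\end{thm}

Now let $k$ be a number field with adele ring $\A$. Let $\pi$ and $\tau$ be unitary cuspidal representations of $\GL_n(\A)$ and $\GL_2(\A)$, and let $\chi_1,\chi_2$ be unitary Hecke characters. Let $E(g,f)$ be the Eisenstein series of a section $f$ of the adelic $I(s,w)$. In case (a), let $\vartheta=\theta$ be an automorphic form in $\Delta(\tau,r)$. In case (b), let $\vartheta$ be the Eisenstein series of a section $\theta$. For $\varphi\in\pi$, put
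\[
I_r(\varphi,\theta,f)=\int_{Z(\A)\GL_n(k)\sm\GL_n(\A)}\varphi(g)\vartheta(g)E(g,f)\,dg.
\]

\begin{cor}\label{cor:global}
In both cases there are factorisable $K$-finite data, with entire sections, such that
\[
I_r(\varphi,\theta,f)=\prod_{\text{all }v}\calL_v/d_v.
\]
In case (a), the numerator is the product of the complete $L$-functions $L(\pi\times\tau,s)$ and $L(\pi,\wedge^2,w)$.
\end{cor}

\begin{remark}
For archimedean $F$, the proof also shows that the $K$-finite Bump--Friedberg integrals of any irreducible generic $\pi$ on $\GL_{2r}(F)$ generate $L(\pi,s)L(\pi,\wedge^2,w)\,\CC[s,w]$; see \eqref{eq:BFmodule}. Jin, Liu and Sun \cite[Theorem 1.1]{JLS} proved that the normalised Bump--Friedberg integrals are entire, and that they have no common zero if the exponents of $\pi$ lie in an interval of length less than $1/2$. They allow odd rank and twists, which we do not treat. We also note that the data in Theorem \ref{thm:main}(ii) come from a general position argument and are not explicit.
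\end{remark}

The main idea is that $\calZ$ is a Jacquet--Shalika integral, evaluated on the image of $W$ under an integral operator whose kernel comes from the larger Speh representation $\Delta(\tau,2r)$. The matrix coefficients of this operator are the zeta integrals of Ginzburg \cite{G2} and Kaplan \cite[Appendix A]{CFK}. The link between the two Speh representations is Lemma \ref{lem:kernel}. Its unramified counterpart, for $\tau$ of any rank, is due to Loh and Pikaz \cite[Theorem 3.1]{LP}.

Section \ref{sec:global} unfolds the global integrals and deduces Corollary \ref{cor:global}. Section \ref{sec:ram} determines the poles and common zeros of the local integrals in case (a). Section \ref{sec:arch} proves parts (i) and (iii) of Theorem \ref{thm:main} by a comparison with Bump--Friedberg integrals. Section \ref{sec:single} proves part (ii).

\section{Unfolding of global integrals}\label{sec:global}
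Take the additive character of $k\sm\A$ obtained from the standard one for $\mathbb Q$ by the trace.

\begin{prop}\label{prop:unfold}
For factorisable data, and in the domain of convergence, $I_r(\varphi,\theta,f)$ is a nonzero constant times $\prod_v\calZ(W_v,\theta_v,f_v)$.
\end{prop}

\begin{proof}
For trivial characters this is \cite[Proposition 2.1 and Corollary 2.4]{L}, which follows the method of \cite{BG}. We recall its three steps to check that the characters play no role.

First, put $\calF(g)=\sum f(\gamma g)$, summed over $P_{r,r-1,1}(k)\sm P_{n-1,1}(k)$. Unfolding $E$ and inserting the Whittaker expansion of $\varphi$ gives the integral of $W_\varphi\vartheta\calF$ over $Z(\A)N(k)\sm\GL_n(\A)$. The integrand is $Z(\A)$-invariant by the definition of $I(s,w)$.

Second, Fourier expansion along successive columns gives
\[
\int_{[N]}\vartheta(vg)\calF(vg)\psi_N(v)\,dv=\int_{[N]}\vartheta(vg)\psi^{\odd}(v)\,dv\int_{[N]}\calF(vg)\psi^{\even}(v)\,dv,
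\]
where $[N]=N(k)\sm N(\A)$. This uses only that $\vartheta$ and $\calF|_{\GL_{n-1}}$ have no Fourier coefficient along their last columns that is nontrivial on two adjacent simple roots. That holds for all characters. At an unramified place, both come from representations induced from a character of a maximal parabolic subgroup. The derivatives of such a representation vanish in orders at least three, and are otherwise glued from representations of the same kind.

Third, in each Eisenstein series all Bruhat cells but one contribute zero, because the character is nontrivial on their stabiliser in $N$. The inducing character is not involved. The two factors above are therefore $W_\theta(g)$ and $f_W(g)$, and uniqueness of the local functionals gives the product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Twisting $\pi$ by $\nu^a$ and $\theta$ by $\nu^b$ replaces $(s,w)$ by $(s+a+b,w+2a)$ in $\calZ$, $\calL$ and $d$, and an unramified $\chi_1\chi_2^{-1}$ can be absorbed in $z$. So Theorem \ref{thm:Loh} applies at almost all places. At the others, take the data of Theorem \ref{thm:main}(ii). Finally, rescale $\varphi$.
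\end{proof}

\section{Ramified computation}\label{sec:ram}
From now on $F$ is any local field of characteristic zero. If it is archimedean, representations are smooth Fr\'echet representations of moderate growth, functionals are continuous, coinvariants are Hausdorff, and $\hot$ is the completed projective tensor product. Otherwise topologies are ignored. A function is \emph{regular} if it is entire ($F$ archimedean) or a Laurent polynomial in $q^{-s},q^{-w}$ ($F$ non-archimedean). Identities between integrals hold for suitably normalised Haar measures. We will prove the following.

\begin{thm}\label{thm:regular}
In case \textup{(a)}, $\calZ(W,\theta,f_{\Phi,\phi})/\calL$ is regular for all $W,\theta,\Phi,\phi$. At each point of $\CC^2$ it is nonzero for some standard data.
\end{thm}

Write $\Delta_c=\Delta(\tau,c)$ and $\Delta_0=\CC$. The central character of $\Delta_c$ is $\omega^c$. Let $\bar{\mathfrak n}\subset M_r$ be the strictly lower triangular matrices. The Jacquet--Shalika integral \cite{JS} is
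\[
J(w,W,\phi)=\int_{N_r\sm G_r}\lambda(\pi(h^\Delta)W)\phi(e_rh)\nu(h)^w\,dh,\qquad \lambda(W)=\int_{\bar{\mathfrak n}}W(w_0^{-1}u(X))\,dX.
\]
It converges absolutely for $\re w\gg0$, and it transforms under $u(X)$ by $\psi(\tr X)$. We use the following known results.

\begin{enumerate}
\item[(D)] The coinvariants of $\Delta_c$ for the last column of $N_{2c}$ and the character $\psi^{\pm1}(v_{2c-1,2c})$ form the representation $\nu^{1/2}\Delta_{c-1}$ of $G_{2c-2}$. This is the formula for the highest derivative; see \cite{Z,LM}, and \cite{AGS} for archimedean $F$. Column $2c-1$ of $N_{2c}$ acts trivially on these coinvariants, since it is contracted by the centre of $G_{2c-2}$, which acts by scalars.
\item[(SN)] Let a Heisenberg group with complementary Lagrangians $X,Y$ act smoothly on $V$, with a nontrivial central character. Then $v\mapsto(x\mapsto\overline{xv})$ is an isomorphism $V\cong\calS(X,V_Y)$. Integration over $X$ thus gives $V_X\cong V_Y$. This is the smooth Stone--von Neumann theorem \cite{MVW,dC}.
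\item[(DM)] Every vector in a smooth representation of a group $H$ is a finite sum of vectors $\int_Hf_i(h)hv_i\,dh$ with $f_i\in C_c^\infty(H)$ \cite{DM}.
\item[(RS)] Extend $\int_{N_2\sm G_2}W(\diag(g,I_{n-2}))W'(g)\nu(g)^{s-(n-2)/2}\,dg$ to $\pi\hot\tau$, with $\tau$ in its $\psi^{-1}$-Whittaker model. It is always $L(\pi\times\tau,s)$ times a regular function, and for some vector it equals $L(\pi\times\tau,s)$. See \cite[Theorem 2.7]{JPSS} and \cite[Theorems 2.3 and 2.6]{J}.
\item[(JS)] The quotient $J(w,W,\phi)/L(\pi,\wedge^2,w)$ is regular, and a finite sum of such quotients equals $1$. See \cite{KR,Jo} for non-archimedean $F$. For archimedean $F$, the first assertion is due to Jiang, Liu, Sun and Tian \cite{JLST}, and the second to Jo and Yadav \cite[Theorem 1.2]{JY}.
\end{enumerate}
Suppose that a linear family of integrals on a Fr\'echet space is continuous in the domain of convergence, and becomes entire on division by an $L$-factor. By the closed graph theorem, the quotient is then a continuous map into the space of entire functions. We use this without further comment.

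\subsection{Shalika functionals}
Let $1\le a\le c$. In blocks of sizes $2c-2a$, $a$, $a$, put
\[
n(y_1,y_2)=\begin{pmatrix}I&&y_1\\&I&y_2\\&&I\end{pmatrix},\qquad x(\xi)=\begin{pmatrix}I&&\\\xi&I&\\&&I\end{pmatrix}.
\]

\begin{lem}\label{lem:coinv}
The coinvariants of $\Delta_c$ for the character $n(y_1,y_2)\mapsto\psi^{\pm1}(\tr y_2)$ form the representation $\nu^{a/2}\Delta_{c-a}$ of $G_{2c-2a}$. If $p$ is the quotient map, then $\Theta\mapsto(\xi\mapsto p(x(\xi)\Theta))$ maps $\Delta_c$ onto $\calS(M_{a,2c-2a},\Delta_{c-a})$.
\end{lem}

\begin{proof}
Label the last $2a$ indices $1,\dots,a,1',\dots,a'$. Let $X$ and $Y$ be the groups of elements
\[
x'(y)=I+\sum_{i<a}y_iE_{a,i'},\qquad n'(y)=I+\sum_{i<a}y_iE_{i',a'}.
\]
Let $C$ be the group of those $n(y_1,y_2)$ whose entries $(a,i')$, $i<a$, vanish. Both $X$ and $Y$ normalise $C$ and its character, and their commutators fill the entry $(a,a')$. By (SN), the coinvariants for $CX$ and for $CY$ are isomorphic, compatibly with $G_{2c-2a}$. Now $CY$ is generated by the whole last column and by the group of the lemma for $(c-1,a-1)$, placed on the indices other than $a,a'$. The first assertion follows from (D) by induction. For the second, apply (SN) to the groups $\{x(\xi)\}$ and $\{n(y_1,0)\}$, acting on the coinvariants for $\{n(0,y_2)\}$.
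\end{proof}

Taking $a=c$, we find a functional $S_c\neq0$ on $\Delta_c$, unique up to a scalar, with $S_c(u(X)\Theta)=\psi^{-1}(\tr X)S_c(\Theta)$ for $X\in M_c$. The proof gives
\begin{equation}\label{eq:Srec}
S_c(\Theta)=\int_{F^{c-1}}S_{c-1}\big(p'(x'(y)\Theta)\big)\,dy,
\end{equation}
where $p':\Delta_c\to\nu^{1/2}\Delta_{c-1}$ is the quotient map for the last column and the character $\psi^{-1}$ of the entry $(c,c')$.

By uniqueness, $G_c^\Delta$ acts on $S_c$ by a character. For $h=\diag(1,\dots,1,t)$, the element $h^\Delta$ acts on the target of $p'$ by $\omega(t)|t|^{1-c}$, and the change of variables in \eqref{eq:Srec} contributes $|t|^{c-1}$. Hence
\begin{equation}\label{eq:Sequiv}
S_c(h^\Delta\Theta)=\omega(h)S_c(\Theta),\qquad h\in G_c.
\end{equation}

The next lemma is of a familiar kind; compare \cite{JS,LM}.

\begin{lem}\label{lem:Schwartz}
Let $\ell$ be a functional on a smooth representation of $G$ that is invariant under $\diag(I_r,N_r)$ and transforms under $u(B)$, $B\in(UT)_r$, by $\psi^{\pm1}(\tr B)$. Then $\varphi_v(X)=\ell(u(X)v)$ is a Schwartz function on $\bar{\mathfrak n}$. If $F$ is non-archimedean and $v$ is fixed by the principal congruence subgroup of level $l$, its support lies in $\|X\|\le Cq^{Cl}$, with $C$ depending only on $r$ and $\psi$.
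\end{lem}

\begin{proof}
For $j<i$ and $v_t=\diag(I_r,I_r+tE_{j,i})v$, we have
\[
\varphi_{v_t}(X)=\psi^{\pm1}(tX_{ij})\,\varphi_v\Big(X+t\sum_{k>i}X_{kj}E_{k,i}\Big).
\]
In the non-archimedean case, suppose that the rows below row $i$ are bounded by $M\ge1$ on the support. Taking $|t|\le q^{-l}M^{-1}$ bounds row $i$ by a constant times $q^lM$. In the archimedean case, differentiate at $t=0$. The functions $\varphi_v$ are stable under differentiation, so by descending induction on $i$ they are stable under multiplication by the real coordinates of $X_{ij}$. They all have polynomial growth of one fixed degree, and hence are Schwartz.
\end{proof}

In both cases (a) and (b), put
\begin{equation}\label{eq:transition}
S_\theta(g)=\int_{\bar{\mathfrak n}}W_\theta(w_0^{-1}u(X)g)\,dX.
\end{equation}
This is the transition between models of Lapid and Mao \cite{LM}. A change of variables gives, for $v\in N_r$,
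\begin{equation}\label{eq:Fourier}
\begin{aligned}
S_\theta(\diag(v,I_r)g)&=\int_{\bar{\mathfrak n}}W_\theta(w_0^{-1}u(X)g)\psi(\tr vX)\,dX,\\
\lambda(\pi(\diag(v,I_r)g)W)&=\int_{\bar{\mathfrak n}}W(w_0^{-1}u(X)g)\psi^{-1}(\tr vX)\,dX.
\end{aligned}
\end{equation}
As $v$ varies, these are the full Fourier transforms on $\bar{\mathfrak n}$. So \eqref{eq:transition} is not identically zero, and in case (a) we may normalise $S_r$ by $S_\theta(g)=S_r(g\theta)$. In case (b),
\begin{equation}\label{eq:Sb}
S_\theta(g)=\int_{M_r}\theta(\iota u(X)g)\psi(\tr X)\,dX,
\end{equation}
which has the same equivariance under $G_r^\Delta U$.

For $\Theta\in\Delta_m$ and $g\in G_m$, put $\calK_\Theta(g)=S_m(\diag(g,I_m)\Theta)$. This function has moderate growth. For non-archimedean $F$, this follows from \eqref{eq:transition} and Lemma \ref{lem:Schwartz}, since $\Lambda$ is a Whittaker functional on a Jacquet module. Also $\calK_{u(X)\Theta}(g)=\psi^{-1}(\tr gX)\calK_\Theta(g)$. Hence, for some fixed $A_0$,
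\begin{equation}\label{eq:bound}
\nu(g)^{A_0}\,\calK_\Theta(g)\ \text{ is bounded by a rapidly decreasing function on }M_m.
\end{equation}
In the non-archimedean case, the majorant has compact support.

\begin{lem}\label{lem:kernel}
For each $r\ge1$ there is a continuous surjection $\Theta\mapsto\Psi_\Theta$ from $\Delta_{2r}$ onto $\calS(M_{r,2r},\Delta_r)$ such that
\[
\int_{M_r}\calK_\Theta(u(X)g)\psi(\tr X)\,dX=\nu(g)^{r/2}\,S_r\big(g\cdot\Psi_\Theta(\eta g)\big),\qquad g\in G_{2r}.
\]
\end{lem}

\begin{proof}
Let $\ell(\Theta)$ be the left side at $g=I$, and use Lemma \ref{lem:coinv} with $(c,a)=(2r,r)$ and the character $\psi$. By \eqref{eq:Sequiv} and the equivariance of $S_{2r}$, the functional $\ell$ transforms under $n(y_1,y_2)$ by $\psi(\tr(y_2-\eta y_1))$. Thus $\ell(\Theta)=\ell_0(p(x(-\eta)\Theta))$ for a functional $\ell_0$ on $\Delta_r$. Since $x(\xi)\diag(g,I)=\diag(g,I)x(\xi g)$, we get
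\[
\ell(\diag(g,I)\Theta)=\nu(g)^{r/2}\,\ell_0\big(g\cdot p(x(-\eta g)\Theta)\big).
\]
Taking $g\in U$ shows that $\ell_0=CS_r$ for a constant $C$. The functions $X\mapsto\calK_\Theta(u(X))$ are integrable, not all zero, and stable under multiplication by all characters of $M_r$. So $\ell\ne0$, and $C\ne0$. Put $\Psi_\Theta(\xi)=C\,p(x(-\xi)\Theta)$.
\end{proof}

\subsection{Reduction to Rankin--Selberg integrals}
For $\re s\gg0$, define $A(s,\cdot):\pi\hot\Delta_n\to\pi$ by
\[
A(s,W\otimes\Theta)=\int_G\calK_\Theta(g)\nu(g)^{s-1/2}\pi(g)W\,dg.
\]
Let $h\in G$ act on the second factor by $h*\Theta=\omega(h)^{-1}\diag(I_n,h)\Theta$. Then $\calK_{h*\Theta}(g)=\calK_\Theta(h^{-1}g)$, so that
\begin{equation}\label{eq:left}
A(s,h*T)=\nu(h)^{s-1/2}\pi(h)A(s,T).
\end{equation}
For non-archimedean $F$, the integral converges by \eqref{eq:bound} in the finite-dimensional space of vectors fixed by a compact open subgroup. For archimedean $F$, it converges in a Banach completion of $\pi$, and \eqref{eq:left} shows that it maps continuously to the smooth vectors.

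\begin{prop}\label{prop:operator}
For every $T$, the quotient $A(s,T)/L(\pi\times\tau,s)$ is a regular $\pi$-valued function. For every $W_0\in\pi$ there is $T$ with $A(s,T)=L(\pi\times\tau,s)W_0$.
\end{prop}

\begin{proof}
Write $L(s)=L(\pi\times\tau,s)$. For $2\le m\le n$, embed $G_m$ in the upper left corner of $G$, and define $Y_m$ on $\pi\hot\Delta_m$ by
\[
Y_m(s,W\otimes\Theta)=\int_{G_m}W(g)\calK_\Theta(g)\nu(g)^{s-(n-m+1)/2}\,dg.
\]
We first prove by induction on $m$ that $Y_m(s,T)/L(s)$ is regular for all $T$, and equals $1$ for some $T$.

\emph{Step 1: $m=2$.} By Lemma \ref{lem:kernel} with $r=1$, the integrals $Y_2$ are those of (RS) with a factor $\Phi(e_2g)$ inserted, taken on all of $\pi\hot\calS(F^2)\hot\tau$. On $G_2$ we have $W(g)\Phi(e_2g)=W_\Phi(g)$, where
\[
W_\Phi=\int_{F^2}\widehat\Phi(y)\,\pi(I+y_1E_{1,3}+y_2E_{2,3})W\,dy.
\]
The map $W\otimes\Phi\mapsto W_\Phi$ is onto $\pi$ by (DM). So the claim follows from (RS).

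\emph{Step 2: $m\ge3$.} Index $G_{2m}$ by $1,\dots,m,1',\dots,m'$. For $g\in G_{m-1}$, \eqref{eq:Sequiv} and \eqref{eq:Srec} give
\[
\calK_\Theta\begin{pmatrix}g&y\\&1\end{pmatrix}=S_m\big(\diag(g,I_{m+1})n'(-y)\Theta\big)=\nu(g)^{1/2}\int_{F^{m-1}}\psi(y'y)\,\calK_{p'(x'(y')\Theta)}(g)\,dy'.
\]
Put $\varrho(\Theta)=p'(x'(-e_{m-1})\Theta)$, a continuous surjection onto $\Delta_{m-1}$. Fourier inversion gives
\begin{equation}\label{eq:slice}
\int_{F^{m-1}}\calK_\Theta\begin{pmatrix}g&y\\&1\end{pmatrix}\psi(y_{m-1})\,dy=\nu(g)^{1/2}\calK_{\varrho(\Theta)}(g).
\end{equation}
Let $g\in G_m$ act on $\pi\hot\Delta_m$ by $\pi(g)\otimes\diag(g,I_m)$. For $\xi\in F^m\setminus\{0\}$, choose $g_\xi\in\SL_m(F)$ with last row $\xi$. Let $P\subset G_m$ be the mirabolic subgroup, with left Haar measure $\nu(g)^{-1}dy\,dg$. Let $y_T(s,\xi)$ be the integral defining $Y_m(s,T)$, taken over $Pg_\xi$ in place of $G_m$. By \eqref{eq:slice},
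\begin{equation}\label{eq:fibre}
y_T(s,\xi)=Y_{m-1}(s,\varrho(g_\xi T)),\qquad Y_m(s,T)=\int_{F^m\setminus\{0\}}y_T(s,\xi)\,d\xi.
\end{equation}

We claim that $y_T$ decays both at infinity and at $0$. Consider the following elements, acting on the factor $\Delta_m$:
\[
\mathsf a(t)=I+tE_{(m-2)',(m-1)'},\qquad \mathsf b(\xi)=I+\sum_{i\le m}\xi_iE_{(m-2)',i},\qquad \mathsf c(y)=I+\sum_{i\le m}y_iE_{i,m'}.
\]
The equivariance of $S_m$ gives
\begin{equation}\label{eq:infty}
y_{\mathsf c(y)T}(s,\xi)=\psi^{-1}(\xi y)\,y_T(s,\xi).
\end{equation}
The element $\mathsf a(t)$ translates $\calK_\Theta$ on the left by $I+tE_{m-2,m-1}\in P$, so $y_{\mathsf a(t)T}=\psi(t)y_T$. By the last sentence of (D), $p'$ is invariant under $\mathsf b(te_m)$. Conjugating by $x'(-e_{m-1})$ shows that $\varrho$ is invariant under $\mathsf b(te_m)\mathsf a(-t)$. Finally, $g_\xi$ commutes with $\mathsf a(t)$, and $g_\xi^{-1}\mathsf b(te_m)g_\xi=\mathsf b(t\xi)$. Therefore
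\begin{equation}\label{eq:zero}
y_{\mathsf b(t\xi)T}(s,\xi)=\psi(t)\,y_T(s,\xi).
\end{equation}

If $F$ is non-archimedean, \eqref{eq:infty} and \eqref{eq:zero} show that $y_T$ has compact support in $F^m\setminus\{0\}$. So $Y_m(s,T)$ is a finite sum of integrals $Y_{m-1}$. If $F$ is archimedean and $s$ is in a compact set, the induction hypothesis and moderate growth give
\[
|y_T(s,\xi)/L(s)|\le(\|\xi\|+\|\xi\|^{-1})^{C}\,\|T\|
\]
for a continuous seminorm $\|\cdot\|$ and a constant $C$ independent of $T$. Differentiating \eqref{eq:infty} and \eqref{eq:zero} gives $\xi_iy_T=y_{D_iT}$ and $y_T=\sum\xi_iy_{D_i'T}$, where the $\xi_i$ are now real coordinates and $D_i,D_i'$ lie in the complexified Lie algebra. By iteration, $y_T/L$ decays faster than any power at infinity and at $0$. In both cases, $Y_m/L$ is regular.

Next choose $T$ with $Y_{m-1}(s,\varrho(T))=L(s)$. For $\xi_m\ne0$, let $g_\xi$ have the same first $m-1$ rows as $\diag(\xi_m^{-1},1,\dots,1)$. These matrices form a group. By (DM), $T=\sum_i\int\phi_i(\xi)g_\xi T_i\,d\xi$ with $\phi_i\in C_c^\infty(\{\xi_m\ne0\})$. Integrating \eqref{eq:infty} against the Fourier transform of $\phi_i$, we find $T_i'$ with $y_{T_i'}=\phi_iy_{T_i}$. Then \eqref{eq:fibre} gives $Y_m(s,\sum T_i')=L(s)$. This completes the induction.

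\emph{Step 3: vector values.} We have $Y_n(s,T)=\delta(A(s,T))$, where $\delta(W)=W(I)$.

Let $F$ be non-archimedean. The values of $A(\cdot,T)$ lie in a finite-dimensional space, whose dual is spanned by the translates of $\delta$. So \eqref{eq:left} shows that $A(\cdot,T)/L\in\CC[q^{\pm s}]\otimes\pi$. These quotients form a $\CC[q^{\pm s}]$-module, because $A(s,gT)=\nu(g)^{1/2-s}A(s,T)$. It is $G$-stable by \eqref{eq:left}. As $\pi$ is irreducible, it equals $\mathfrak a\otimes\pi$ for an ideal $\mathfrak a$. Applying $\delta$ shows that $1\in\mathfrak a$.

Let $F$ be archimedean and $G^1=\ker\nu$. By the Casselman--Wallach theorem, $\pi$ and its smooth contragredient $\tilde\pi$ are algebraically simple $\calS(G^1)$-modules \cite{BK}. Hence every element of $\tilde\pi$ has the form $\delta\circ\pi(f)$ with $f\in\calS(G^1)$. Moreover, some $\pi(f)$ has rank one by admissibility, so every operator $W\mapsto\tilde v(W)W_0$ with $\tilde v\in\tilde\pi$ is some $\pi(f)$. By (DM) we can write $T=\sum f_i*T_i$ with $f_i\in C_c^\infty(G^1)$, and then $A(s,T)=\sum\pi(f_i)A(s,T_i)$.

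For any functional $\ell$ on $\pi$, write $\ell\circ\pi(f_i)=\delta\circ\pi(f_i')$. Then $\ell(A(s,T))=Y_n(s,\sum f_i'*T_i)$, so $\ell(A(s,T))/L(s)$ is entire. Weakly bounded sets are bounded, so the Taylor series of $A(s,T)/L(s)$ converges everywhere in $\pi$. Lastly, take $T$ with $Y_n(s,T)=L(s)$, and choose $f_i''$ with $\pi(f_i'')W=\delta(\pi(f_i)W)W_0$ for all $W$. Then $A(s,\sum f_i''*T_i)=L(s)W_0$.
\end{proof}

\subsection{Jacquet--Shalika type identity}
\begin{prop}\label{prop:Shalika}
Let $\re w$, and in case \textup{(b)} $\re z$, be large. Let $\re s$ be large in terms of these. Then
\begin{equation}\label{eq:Shalika}
\calZ(W,\theta,f_{\Phi,\phi})=\int_{U\sm G}J(w,\pi(g)W,\phi)\,S_\theta(g)\,\Phi(\eta g)\,\nu(g)^{s'}\,dg.
\end{equation}
\end{prop}

\begin{proof}
We first check that the right side converges absolutely as an integral over $(h,g)$. The integral of absolute values defining $J(w,\pi(g)W,\phi)$ has moderate growth in $g$. For archimedean $F$, this holds because it is a lower semicontinuous, hence continuous, seminorm of $\pi(g)W$. For non-archimedean $F$, write $h=tk$ and apply Lemma \ref{lem:Schwartz} to $W\mapsto W(w_0^{-1}t^\Delta)$. It bounds $t^{-1}Xt$, and then the simple roots of $t$, by a power of $\|g\|$ on the support; the moderate growth of $W$ does the rest. Now write $g=\diag(h_2h_1,h_2)k$. By \eqref{eq:bound}, which holds for the same reasons in case (b), the outer integrand is bounded by a rapidly decreasing function on $M_r\times M_r$ times $\nu(h_1)^{\re s-C}\nu(h_2)^{2\re s-C}$. This proves convergence.

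Write $f=f_{\Phi,\phi}$. Unfolding $f_W$ and replacing $g$ by $w_0^{-1}g$ gives
\[
\calZ=\int_{ZN'\sm G}W(w_0^{-1}g)W_\theta(w_0^{-1}g)f(g)\,dg,\qquad N'=\diag(N_r,N_r)\,u((UT)_r).
\]
The function $f$ is left $N$-invariant, and $N'\sm N$ is represented by $u(\bar{\mathfrak n})$. We integrate over $\bar{\mathfrak n}$ first. By Lemma \ref{lem:Schwartz}, \eqref{eq:Fourier} and Parseval's formula, this integral becomes one over $\diag(N_r,I_r)$. Thus
\[
\calZ=\int_{ZN_r^\Delta U\sm G}\lambda(\pi(g)W)S_\theta(g)f(g)\,dg.
\]
Insert the integral over $(h,t)$ that defines $f$, and substitute $g'=h^\Delta g$ and $h'=th^{-1}$. By \eqref{eq:Sequiv}, the integrand becomes
\[
\lambda(\pi(h'^\Delta g')W)\,\phi(e_rh')\nu(h')^w\,S_\theta(g')\Phi(\eta g')\nu(g')^{s'},
\]
integrated over $N_r\sm G_r\times U\sm G$. The first paragraph justifies these rearrangements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
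Apply $J(w,\cdot,\phi)$ under the integral defining $A$, and integrate first over $U$. For $\re w\gg0$ and $\re s$ large in terms of $w$, Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:JA}
J(w,A(s,W\otimes\Theta),\phi)=\int_{U\sm G}J(w,\pi(g)W,\phi)\,S_r(g\cdot\Psi_\Theta(\eta g))\,\nu(g)^{s'}\,dg.
\end{equation}
Choose $\Theta$ with $\Psi_\Theta=\Phi\otimes\theta$. Then Proposition \ref{prop:Shalika} yields
\[
\calZ(W,\theta,f_{\Phi,\phi})=J(w,A(s,W\otimes\Theta),\phi).
\]
Regularity follows from Proposition \ref{prop:operator} and (JS).

Fix $(s_0,w_0)$. The same two results give $W$ and $\phi$ such that the value of $J(w,A(s,W\otimes\Theta),\phi)/\calL$ at $(s_0,w_0)$ is a nonzero continuous functional of $\Theta$. By \eqref{eq:JA} and analytic continuation, it depends only on $\Psi_\Theta$. By the open mapping theorem, it is a continuous functional on $\calS(M_{r,n},\Delta_r)$. So it is nonzero on some $\Phi\otimes\theta$. By density and continuity in each variable, we may take the data to be standard.
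\end{proof}

\section{Archimedean computation and the three-variable integral}\label{sec:arch}
The field $F$ remains arbitrary, except in Proposition \ref{prop:rational}. We abbreviate $L(\kappa,0)$ to $L(\kappa)$, and set
\[
\Gamma_c(\kappa)=\prod_{j=0}^{c-1}L(\kappa\nu^{-j}),\qquad \Gamma_c(\kappa,\zeta)=L(\zeta)\,L(\kappa\zeta\nu^{1-c})\,\Gamma_{c-1}(\kappa).
\]

\subsection{Rank-one computation}
We allow $\kappa$ and $\zeta$ to vary by powers of $\nu$ whose exponents are integral linear forms in our variables. We call \emph{sections} the functions of $x\in M_{c,m}$ of rank $c$ that satisfy $f(px)=\kappa(p)^{-1}f(x)$ for $p\in G_c$, or respectively $f(px)=\kappa(p)^{-1}\zeta(p_{cc})^{-1}f(x)$ for $p\in P_{c-1,1}$.

\begin{lem}\label{lem:Tate}
Let $\Phi$ and $\phi$ range over the standard functions.
\begin{enumerate}
\item[(i)] The quotients $\calG(\cdot;\Phi,\kappa)/\Gamma_c(\kappa)$ and $\calG(\cdot;\Phi,\kappa;\phi,\zeta)/\Gamma_c(\kappa,\zeta)$ are polynomial sections. The integrals converge when the characters in these $L$-factors have positive real part. For Gaussians and unramified characters, the quotients are nonzero constants on $K$.
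\item[(ii)] At a point of convergence, the integrals span all $K$-finite sections. If such a point exists, every polynomial section is a combination of the quotients in \textup{(i)} with rational coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=kb$ with $b$ upper triangular, so that $dh=dk\prod_i|b_{ii}|^{1-i}d^\times b_{ii}\prod_{i<j}db_{ij}$. Replace $t$ by $tb_{cc}$, and integrate over $k$ and the $b_{ij}$. What remains is a finite sum of products of Tate integrals of standard functions, for exactly the stated characters. This proves (i).

At a point of convergence, functions $\Phi$ supported in rank $c$ and functions $\phi$ supported away from $0$ give a dense space of sections. The standard functions are dense and $K$-stable, so they give every $K$-isotypic component, these being finite-dimensional. The last assertion follows from Cramer's rule.
\end{proof}

For a representation $\sigma$ of $G_m$, put $\rho=\frac{m-1}2$ and $\sigma(\Phi,\gamma)=\int_{G_m}\Phi(g)(\gamma\nu^\rho)(g)\sigma(g)\,dg$. We use the theorem of Godement and Jacquet \cite{GJ,J79} in the following form, where $\sigma_K$ is the space of $K$-finite vectors.
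\begin{enumerate}
\item[(GJ)] If $\sigma$ is irreducible, the vectors $\sigma(\Phi,\gamma)v$, with $\Phi$ standard and $v\in\sigma_K$, generate the $R$-module $L(\sigma\otimes\gamma)R\otimes\sigma_K$. If $\sigma=\mu_1\times\dots\times\mu_m$ is any principal series, they lie in $\prod_iL(\mu_i\gamma)\,R\otimes\sigma_K$. For unramified characters, the Gaussian acts on the spherical vector by a nonzero constant times $\prod_iL(\mu_i\gamma)$.
\end{enumerate}
The first assertion follows from the usual scalar one, since a submodule of $R\otimes\sigma_K$ has the form $\mathfrak a\otimes\sigma_K$.

\subsection{Bump--Friedberg type identity}
Put $a=\lceil m/2\rceil$ and $b=\lfloor m/2\rfloor$. Let $H_m\cong G_a\times G_b$ be the subgroup of $G_m$ whose elements $h=(h_o,h_e)$ act separately on the odd and the even coordinates, and put $N_H=N_m\cap H_m$. For quasi-characters $\alpha,\beta$, set
\[
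\epsilon_m(h)=(\alpha\nu^{a-1-\rho})(h_o)\,(\beta\nu^{b-\rho})(h_e).
\]
On the torus, $\epsilon_m\delta_{B_m\cap H_m}^{-1}=\alpha(h_o)\beta(h_e)\delta_{B_m}^{-1/2}$, where $B_m$ is the Borel subgroup. For a Whittaker function $W$ of $\sigma$, the Bump--Friedberg integral \cite{BF} is
\[
\mathcal B_m(W,\phi)=\int_{N_H\sm H_m}W(h)\phi(e_mh)\epsilon_m(h)\,dh.
\]
Here $\phi$ is a Schwartz function of the coordinates with the parity of $m$.

Let $x_o$ and $x_e$ be the odd and even rows of $x\in G_m$. Put
\[
\kappa_o=\gamma\alpha^{-1}\nu^b,\qquad \kappa_e=\gamma\beta^{-1}\nu^{a-1},\qquad \zeta=\omega_\sigma\alpha^a\beta^b.
\]
For $\Phi(x)=\Phi_o(x_o)\Phi_e(x_e)$, define
\[
\calF_{\Phi,\phi}(x)=(\gamma\nu^\rho)(x)\cdot\begin{cases}\calG(x_o;\Phi_o,\kappa_o)\,\calG(x_e;\Phi_e,\kappa_e;\phi,\zeta),&m\text{ even},\\ \calG(x_o;\Phi_o,\kappa_o;\phi,\zeta)\,\calG(x_e;\Phi_e,\kappa_e),&m\text{ odd}.\end{cases}
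\]
Finally, put $\calT_m(W,\calF)=\int_{ZN_H\sm G_m}W(x)\calF(x)\,dx$.

\begin{lem}\label{lem:BFGJ}
Let $\Phi,\phi$ be standard, and let $\alpha$, $\alpha\beta$, $\gamma\alpha^{-1}$, $\gamma\beta^{-1}$ have large real parts. Then
\[
\mathcal B_m(\sigma(\Phi,\gamma)W,\phi)=\calT_m(W,\calF_{\Phi,\phi}),
\]
with absolute convergence.
\end{lem}

\begin{proof}
Both sides are the integral of $W(x)\Phi(h^{-1}x)(\gamma\nu^\rho)(h^{-1}x)\phi(e_mh)\epsilon_m(h)$ over $N_H\sm(H_m\times G_m)$. For convergence, bound $\Phi$ and $\phi$ by Gaussians or by multiples of characteristic functions of lattices. Write $h=tk$ and $x=vtt'k'$, with $v\in N_m$ and $t,t'$ diagonal, and integrate over $v$. Up to fixed characters, there remain Tate integrals in $t'$ with characters $\gamma\alpha^{-1}$ and $\gamma\beta^{-1}$, and the integral of a gauge in $tt'$ against $\epsilon_m$, with the centre controlled by $\phi$. These converge in the stated range.
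\end{proof}

If $\tau=\chi_1\times\chi_2$ is a principal series, then $\Delta_r$ is the representation $\chi_1\times\chi_2$ induced from $P_{r,r}$. If $F=\RR$ and $\tau\subset\chi_1\times\chi_2$ is a discrete series, so that $\chi_1\chi_2^{-1}=\nu^l\operatorname{sgn}^{l+1}$ with $l\ge1$, then $\Delta_r$ is a subrepresentation of that induced representation \cite{SS,GSS}. This covers all $\tau$ when $F$ is archimedean. In each instance we may assume $\re(\chi_1\chi_2^{-1})\ge0$. By Lemma \ref{lem:Tate}(ii), every $K$-finite $\theta\in\Delta_r$ is then the value at $z=0$ of some $\theta_{\Phi'}$ with $\Phi'$ standard. Here the $\chi_i$ need not be unitary.

\begin{prop}\label{prop:BF}
Put $\gamma=\chi_1\nu^{s+z}$, $\alpha=\chi_2\nu^{s-z}$ and $\beta=\alpha^{-1}\nu^w$. For standard data in case \textup{(b)},
\begin{equation}\label{eq:BF}
\calZ(W,\theta_{\Phi'},f_{\Phi,\phi})=\pm\,\mathcal B_n(\pi(\Phi'\otimes\Phi,\gamma)W,\phi).
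\end{equation}
For $\tau$ as above and $\theta=\theta_{\Phi'}|_{z=0}\in\Delta_r$, the same identity holds in case \textup{(a)} with $z=0$, up to a fixed nonzero constant.
\end{prop}

\begin{proof}
In case (b), unfolding first $f_W$ and then $W_\theta$ gives
\[
\calZ=\int_{ZN_H\sm G}W(x)\,\theta_{\Phi'}(\iota w_0x)\,f_{\Phi,\phi}(w_0x)\,dx.
\]
Since $\eta\iota w_0x=x_o$ and $\eta w_0x=x_e$, the product of the two sections is $\pm\calF_{\Phi'\otimes\Phi,\phi}(x)$. Lemma \ref{lem:BFGJ} gives \eqref{eq:BF}.

To reach $z=0$, we use \eqref{eq:Shalika}. Put $\chi=\chi_1\chi_2^{-1}$ and $\widehat\Phi'(h,y)=\int\Phi'(h,X)\psi(\tr yX)\,dX$. By \eqref{eq:Sb},
\[
S_{\theta_{\Phi'}}(I)=S^z(\Phi'):=\chi_1(\iota)\int_{G_r}\widehat\Phi'(h,h^{-1})(\chi\nu^{2z})(h)\,dh.
\]
The last integral converges for all $z$. The Shalika functions that it defines satisfy the estimates in the proof of Proposition \ref{prop:Shalika} locally uniformly in $z$. So the right sides of \eqref{eq:Shalika} and \eqref{eq:BF} are holomorphic for $z$ in any given disc, once $\re s$ is large. They therefore agree at $z=0$.

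It remains to see that $S^0$ induces a nonzero multiple of $S_r$ on $\Delta_r$. Let $z=0$. As $\re\chi\ge0$, the function $X\mapsto\theta_{\Phi'}(\iota u(X))$ lies in $L^2(M_r)$. Pairing with test functions shows that its Fourier transform is given on the invertible matrices $y$ by the continuous function $\chi_1(\iota)\int\widehat\Phi'(h,yh^{-1})\chi(h)\,dh$. Hence $S^0(\Phi')$ depends only on $\theta_{\Phi'}$, and it defines a continuous functional on $\chi_1\times\chi_2$ with the same $U$-equivariance as $S_r$. Suppose it vanished on $\Delta_r$. Translating by $\diag(y,I_r)$, we would find that the Fourier transform vanishes almost everywhere for every $\theta\in\Delta_r$. This would force $\Delta_r=0$.
\end{proof}

\subsection{Reduction to rank-one computations}
We now use Jacquet's induction by Godement sections \cite[\S7]{J}, which is applied to Bump--Friedberg integrals in \cite{JLS} to prove their functional equation. The spherical case of the next proposition is due to Stade \cite{St} for $F=\RR$. Let $\alpha$ and $\beta$ vary independently by powers of $\nu$.

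\begin{prop}\label{prop:rational}
Let $F$ be archimedean and $\sigma=\mu_1\times\dots\times\mu_m$, with $\re\mu_1\ge\dots\ge\re\mu_m$. For $W$ $K$-finite and $\phi$ standard, $\mathcal B_m(W,\phi)$ is a rational function times
\[
\prod_iL(\mu_i\alpha)\prod_{i<j}L(\mu_i\mu_j\alpha\beta).
\]
For unramified characters and spherical data, the rational function is a nonzero constant.
\end{prop}

\begin{proof}
For $m=1$ this is Tate's integral. We pass from $m$ to $m+1$, with $\alpha$ and $\beta$ of large real part. Write the representation of $G_{m+1}$ as $\mu\times\sigma$. The symbols $a,b,\rho,\zeta$ refer to $G_m$ and $\sigma$. Take $\gamma=\mu\alpha\beta$, so that
\[
\kappa_o=\mu\beta\nu^b,\qquad\kappa_e=\mu\alpha\nu^{a-1},\qquad\text{and put}\quad\zeta^+=\mu\,\omega_\sigma\alpha^{b+1}\beta^a.
\]
Use the Iwasawa decomposition in $H_{m+1}$, and integrate over the centre and the compact factor. This writes $\mathcal B_{m+1}(W,\phi)$ as $L(\zeta^+)$ times a polynomial combination of integrals
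\begin{equation}\label{eq:reduced}
\int_{N_H\sm H_m}W_1(\diag(h,1))\,\epsilon_m(h)\nu(h)^{-1/2}\,dh
\end{equation}
with $W_1$ $K$-finite. By \cite[\S7]{J} and the ordering of the characters, $W_1(\diag(h,1))$ is a finite sum of functions
\[
\nu(h)^{1/2}\int_{G_m}W'(x)\,\phi'(e_mx)\,\Phi(x^{-1}h)\,(\mu\nu^\rho)(x^{-1}h)\,dx.
\]
Here $\Phi,\phi'$ are standard, and $W'$ is a $K$-finite Whittaker function of $\sigma$. In the spherical case, one term with spherical data suffices.

We may assume that $\Phi$ is the product of a function $\Phi_1$ of the odd columns and a function $\Phi_2$ of the even columns. Let $x^o$ and $x^e$ be the odd and even columns of $x^{-1}$. Interchanging $x$ and $h$ turns \eqref{eq:reduced} into $\calT_m(W',\calF)$, where
\[
\calF(x)=(\gamma\nu^\rho)(x)\,\calF_1(x)\calF_2(x)\int_{F^\times}\phi'(te_mx)\zeta(t)\,d^\times t,
\]
\[
\calF_1(x)=\kappa_e(x)^{-1}\int_{G_a}\Phi_1(x^oh)\kappa_e(h)\,dh,\qquad \calF_2(x)=\kappa_o(x)^{-1}\int_{G_b}\Phi_2(x^eh)\kappa_o(h)\,dh.
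\]
The function $\calF_1$ depends only on the even rows $x_e$, and is a section for $\kappa_e$. Likewise, $\calF_2$ is a section for $\kappa_o$ in the odd rows. Thus $\calF$ is a product of two sections of the same types as those in $\calF_{\Phi,\phi}$. In particular, its majorant is a multiple of the one in Lemma \ref{lem:BFGJ}, which justifies the interchange.

By Lemma \ref{lem:Tate}(i), transposed, $\calF$ is $L(\zeta)\Gamma_a(\kappa_e)\Gamma_b(\kappa_o)$ times a product of polynomial sections. The corresponding factor for $\calF_{\Phi,\phi}$ is $\Gamma_a(\kappa_o)\Gamma_b(\kappa_e,\zeta)$ if $a=b$, and $\Gamma_a(\kappa_o,\zeta)\Gamma_b(\kappa_e)$ if $a=b+1$. In the two cases, the ratio of the first factor to the second is
\[
\frac{L(\kappa_e\nu^{1-a})}{L(\kappa_e\zeta\nu^{1-a})}\quad\text{or}\quad\frac{L(\kappa_e\nu^{1-a})}{L(\kappa_o\zeta\nu^{1-a})},\qquad\text{and each equals}\quad\frac{L(\mu\alpha)}{L(\zeta^+)}.
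\]
By Lemma \ref{lem:Tate}(ii), $\calF$ is this ratio times a rational combination of functions $\calF_{\Phi'',\phi''}$ with $\Phi'',\phi''$ standard. By Lemma \ref{lem:BFGJ} and (GJ), $\mathcal B_{m+1}(W,\phi)$ is therefore $L(\mu\alpha)\prod_iL(\mu\mu_i\alpha\beta)$ times a rational combination of integrals $\mathcal B_m$ for $\sigma$. This completes the induction. For spherical data, every combination above has a single term with a nonzero constant coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
Consider case (a). We claim that $\calZ/\calL\in R$ for standard data. For non-archimedean $F$, this is Theorem \ref{thm:regular}.

For archimedean $F$, $\pi$ is induced from characters and from essentially discrete series of $\GL_2(\RR)$. Replace each of the latter by its pair of characters, and arrange the resulting $\mu_1,\dots,\mu_n$ by decreasing real part. The Whittaker map of $\mu_1\times\dots\times\mu_n$ is injective \cite[\S2]{J}, and $\pi$ is its only generic constituent. So $\pi$ is a subrepresentation. By Propositions \ref{prop:BF} and \ref{prop:rational} and (GJ), $\calZ$ is a rational function times
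\[
\prod_{i,j}L(\mu_i\chi_j,s)\prod_{i<j}L(\mu_i\mu_j,w).
\]
This product is a rational function times $\calL$. To see this, use $\Gamma_\CC(s)=\Gamma_\RR(s)\Gamma_\RR(s+1)$, and the rationality of $\Gamma_\RR(s+2)/\Gamma_\RR(s)$ and of $\Gamma_\CC(s+1)/\Gamma_\CC(s)$. Thus $\calZ/\calL$ is rational. It is entire by Theorem \ref{thm:regular}, so it is a polynomial.

By Theorem \ref{thm:regular}, the elements $\calZ/\calL$ of $R$ have no common zero. The Nullstellensatz gives (i) in case (a).

Apply this to $\tau=\chi_2\times\chi_2$, with $\chi_2$ unitary. By Proposition \ref{prop:BF} and (GJ), we may cancel one factor $L(\pi\otimes\chi_2,s)$. For $\alpha=\chi_2\nu^s$ and $\alpha\beta=\nu^w$, we obtain
\begin{equation}\label{eq:BFmodule}
\sum_{W,\phi}R\cdot\mathcal B_n(W,\phi)=R\cdot L(\pi\otimes\chi_2,s)L(\pi,\wedge^2,w),
\end{equation}
where $W$ is $K$-finite and $\phi$ is standard. Replace $s$ by $s-z$ here, and use \eqref{eq:BF} and (GJ) again. This gives (i) in case (b). Part (iii) follows from Proposition \ref{prop:BF} and the spherical assertions of Lemma \ref{lem:Tate}, (GJ) and Proposition \ref{prop:rational}.
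\end{proof}

\section{Reduction to a single integral}\label{sec:single}
We deduce Theorem \ref{thm:main}(ii) from (i) by a general position argument. Note that $\dim R\le3$.

\begin{lem}\label{lem:Bertini}
Let $V$ be a complex vector space with a family of homogeneous polynomial maps $V\to R$. For a maximal ideal $\m$ of $R$, let $C_\m\subset V$ be their common zero set modulo $\m$. Suppose that each $C_\m$ meets some four-dimensional subspace only in $0$. Then some $v\in V$ lies in no $C_\m$.
\end{lem}

\begin{proof}
For a fixed subspace, the condition is open in $\m$, because projective space is proper. So finitely many subspaces suffice. In their span $V'$, every cone $C_\m\cap V'$ has codimension at least $4$. Hence the set of pairs $(\m,v)$ with $v\in C_\m\cap V'$ has dimension less than $\dim V'$, and cannot project onto $V'$.
\end{proof}

Let $V_1$ be the space of $K$-finite vectors of $\pi$. Let $V_2$ be the space of $K$-finite vectors of $\Delta_r$ in case (a), and of standard $\Phi'$ in case (b). Let $V_3$ be the span of the standard $\Phi\otimes\phi$. By (i), $\calZ/\calL$ is a trilinear map $V_1\times V_2\times V_3\to R$, and its reduction $\calZ_\m$ modulo each $\m$ is nonzero. The form $\calZ_\m$ is invariant under $G$, or under $(\mathfrak g,K)$, where the action on $\Phi$ and $\Phi'$ is right translation twisted by a character.

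\begin{lem}\label{lem:rank}
For each $\m$, there is a four-dimensional subspace of $V_1$ in which every $W\ne0$ gives a bilinear form $\calZ_\m(W,\cdot,\cdot)$ of rank at least $4$.
\end{lem}

\begin{proof}
No irreducible admissible subquotient of $V_2$ or $V_3$ is generic. For $\Delta_r$ this follows from (D). For $\calS(M_{r,n})$ it follows from $r\le n-2$. Indeed, in the non-archimedean case, $\psi_N$ is nontrivial on the stabiliser of every point of $M_{r,n}$. In the archimedean case, the Capelli minors of size $r+1$ act by zero, whereas the annihilator of a generic representation has the whole nilpotent cone as its associated variety \cite{V}.

Consequently, if $V$ is a submodule of $V_2$ or $V_3$ and $E$ is finite-dimensional, then
\begin{equation}\label{eq:nohom}
V_1\otimes V\otimes E\ \text{ has no nonzero invariant functional.}
\end{equation}
Otherwise an irreducible subquotient $\sigma$ of $V$ would embed in $\tilde\pi\otimes E^*$, and $\sigma\otimes E$ would map onto $\tilde\pi$. Such a $\sigma$ is generic. In the non-archimedean case this is because $N$ acts trivially on $E$. In the archimedean case it is because $\sigma$ has maximal Gelfand--Kirillov dimension \cite{V}.

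The $W$ for which $\calZ_\m(W,\cdot,\cdot)$ has finite rank form a submodule of $V_1$. If it is zero, we are done. So assume that all the ranks are finite. If they are unbounded, choose four vectors, each of rank at least $4$ more than the sum of the preceding ranks. Their span has the required property.

Suppose then that the ranks are bounded, and let $W_0$ give the maximal rank. Let $V_2'$ and $V_3'$ be the two kernels of its form; they have finite codimension. The minors of the next size vanish for all $W_0+tW$, and their terms linear in $t$ give $\calZ_\m(V_1,V_2',V_3')=0$.

Let $D$ be the set of $x\in V_2$ for which $\calZ_\m(V_1,x,\cdot)$ vanishes on a subspace of finite codimension in $V_3$. By invariance, $D$ is a submodule, and it contains $V_2'$. As $D/V_2'$ is finite-dimensional, the restriction of $\calZ_\m$ to $V_1\times D\times V_3$ factors through a finite-dimensional quotient module of $V_3$. It vanishes by \eqref{eq:nohom}. So $\calZ_\m$ factors through the finite-dimensional module $V_2/D$, and vanishes by \eqref{eq:nohom} again. This contradicts (i).
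\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Lemma \ref{lem:Bertini} to $V_1$ and the $4\times4$ minors of $\calZ(W,\cdot,\cdot)/\calL$. By Lemma \ref{lem:rank}, we obtain one $W$ such that $\calZ_\m(W,\cdot,\cdot)$ has rank at least $4$ for every $\m$. Apply Lemma \ref{lem:Bertini} again, to $V_2$ and the linear maps $\calZ(W,\cdot,y)/\calL$ with $y\in V_3$. We obtain $\theta$ with $\calZ_\m(W,\theta,\cdot)\ne0$ for every $\m$. Hence there are $P_i\in R$ and standard $\Phi_i,\phi_i$ with
\[
\sum_iP_i\,\calZ(W,\theta,f_{\Phi_i,\phi_i})=\calL.
\]
Put $f=d_1^{-1}\sum_iP_if_{\Phi_i,\phi_i}$, and in case (b) replace $\theta$ by $\theta/d_2$. These are polynomial sections by Lemma \ref{lem:Tate}, and $\calZ(W,\theta,f)=\calL/d$.
\end{proof}

\begin{thebibliography}{JLST}

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and S. Sahi, \emph{Derivatives for smooth representations of $GL(n,\mathbb R)$ and $GL(n,\mathbb C)$}, Israel J. Math. 206 (2015), 1--38; \emph{Twisted homology for the mirabolic nilradical}, ibid., 39--88.

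\bibitem[BK]{BK} J. Bernstein and B. Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014), 45--111.

\bibitem[BF]{BF} D. Bump and S. Friedberg, \emph{The exterior square automorphic $L$-functions on $GL(n)$}, Festschrift in honor of I. I. Piatetski-Shapiro, Part II, 1990, 47--65.

\bibitem[BG]{BG} D. Bump and D. Ginzburg, \emph{Symmetric square $L$-functions on $GL(r)$}, Ann. of Math. 136 (1992), 137--205.

\bibitem[CFK]{CFK} Y. Cai, S. Friedberg and E. Kaplan, \emph{The generalized doubling method: local theory}, Geom. Funct. Anal. 32 (2022).

\bibitem[dC]{dC} F. du Cloux, \emph{Sur les repr\'esentations diff\'erentiables des groupes de Lie alg\'ebriques}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 257--318.

\bibitem[DM]{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).

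\bibitem[G]{G} D. Ginzburg, \emph{Eulerian integrals for $GL_n$}, Proc. Sympos. Pure Math. 75, 2006.

\bibitem[G2]{G2} D. Ginzburg, \emph{Tensor product $L$-functions on metaplectic covering groups of $GL_r$}, preprint, 2019.

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.

\bibitem[GSS]{GSS} D. Gourevitch, S. Sahi and E. Sayag, \emph{Invariant functionals on Speh representations}, Transform. Groups 20 (2015).

\bibitem[J79]{J79} H. Jacquet, \emph{Principal $L$-functions of the linear group}, Proc. Sympos. Pure Math. 33, Part 2, 1979, 63--86.

\bibitem[J]{J} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Contemp. Math. 489, 2009, 57--172.

\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, Automorphic forms, Shimura varieties, and $L$-functions, Vol. II, 1990, 143--226.

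\bibitem[JLST]{JLST} D. Jiang, D. Liu, B. Sun and F. Tian, \emph{Local Jacquet--Shalika integrals and modifying factors}, arXiv:2609.05220.

\bibitem[JLS]{JLS} Y. Jin, D. Liu and B. Sun, \emph{On local Bump--Friedberg integrals}, arXiv:2612.07014.

\bibitem[Jo]{Jo} Y. Jo, \emph{Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$}, arXiv:1804.04613.

\bibitem[JY]{JY} Y. Jo and A. Yadav, \emph{Finite-sum realization of archimedean Asai and exterior-square $L$-factors}, arXiv:2608.12722.

\bibitem[KR]{KR} P. K. Kewat and R. Raghunathan, \emph{On the local and global exterior square $L$-functions of $GL_n$}, Math. Res. Lett. 19 (2012).

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. 156 (2020).

\bibitem[L]{L} C. J. S. Loh, \emph{Ginzburg's conjecture on the unramified computation of Eulerian integrals}, arXiv:2607.28403.

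\bibitem[LP]{LP} C. J. S. Loh and I. Pikaz, \emph{Unramified $(k,c)$-functions: a generating function approach}, arXiv:2612.48162.

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, 1987.

\bibitem[O]{O} \emph{Multivariable Rankin--Selberg integrals on $GL(2m+1)$}, preprint, arXiv:2612.10482.

\bibitem[PS]{PS} A. Pollack and S. Shah, \emph{Multivariate Rankin--Selberg integrals on $GL_4$ and $GU(2,2)$}, Canad. Math. Bull. 61 (2018).

\bibitem[SS]{SS} S. Sahi and E. M. Stein, \emph{Analysis in matrix space and Speh's representation}, Invent. Math. 101 (1990), 379--393.

\bibitem[St]{St} E. Stade, \emph{Mellin transforms of $GL(n,\mathbb R)$ Whittaker functions}, Amer. J. Math. 123 (2001), 121--161.

\bibitem[V]{V} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978), 75--98.

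\bibitem[Z]{Z} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}
\end{document}
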